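# A short proof of Cavendish's theorem on finite derived quotients of 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite quotient of the fundamental group of a closed oriented 3-manifold $M$, with kernel in the second derived subgroup. Cavendish proved that the cup product on $H^2(G)$ has cyclic image and is isomorphic to the linking pairing of $M$. We prove this by lifting a 3-cycle to a covering space and capping it off. The proof uses no spectral sequences, Tate cohomology or twisted coefficients.

## 1. Introduction

Coefficients are integral unless shown, and manifolds are connected. Primes denote derived subgroups. We write $\operatorname{lk}$ for the linking pairing.

**Theorem** (Cavendish [C]). *Let $M$ be a closed oriented 3-manifold and $\Gamma=\pi_1M$. Let $q:\Gamma\to G$ be a surjection onto a finite group with $\ker q\subseteq\Gamma''$, and let $\tilde q:M\to BG$ induce $q$. Then the cup product*
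$$H^2(G)\otimes H^2(G)\longrightarrow H^4(G)$$
*is non-degenerate and its image $C$ is cyclic. There is an embedding $i:C\to\mathbb Q/\mathbb Z$ such that, for all $\omega_1,\omega_2\in H^2(G)$,*
$$i(\omega_1\smile\omega_2)=\operatorname{lk}\bigl([M]\frown\tilde q^*\omega_1,\ [M]\frown\tilde q^*\omega_2\bigr).$$

**Previous proofs.** I know of two treatments.

Cavendish [C] defines $i$ by evaluation on $[M]$, which gives the formula and non-degeneracy. The difficult assertions are that $C$ is cyclic and that $i$ is injective. For the first, he compares the Lyndon–Hochschild–Serre spectral sequence of $G'\to G\to G/G'$ with the spectral sequence of the maximal abelian cover of $M$, which he follows to the fifth page. This takes six lemmas in the arXiv version. For the second, he gives a separate argument about the orders of values of the linking pairing.

Adem and Hambleton [AH, §5] reprove non-degeneracy and cyclicity using Tate cohomology. Their framework [AH, §2] is a long exact sequence constructed in the stable module category. It involves multiplication by a class in $\widehat H^{-4}$, which they identify with the image of the fundamental class.

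**What is new.** The contribution of this note is the proof of the two difficult assertions. We show directly on chains that

> the image of $H_3(G)\to H_3(G/G')$ is generated by the image of $[M]$.

This gives injectivity of $i$ at once. Cyclicity follows because finite subgroups of $\mathbb Q/\mathbb Z$ are cyclic. One elementary lemma thus replaces both the spectral sequence comparison and the argument about orders.

From [C] we keep the map $i$ and its formula, the use of the maximal abelian cover, and the observation that $C$ comes from $G/G'$.

## 2. Standard facts

Besides covering spaces, Poincaré duality and the construction of $K(\pi,1)$ spaces by attaching cells (see [H]), we use three textbook facts.

**(F1) Universal coefficients.** Since $\mathbb Q/\mathbb Z$ is divisible, $H^k(W;\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_k(W),\mathbb Q/\mathbb Z)$ for every space $W$.

**(F2) The Bockstein.** The natural map $\beta:H^k(W;\mathbb Q/\mathbb Z)\to H^{k+1}(W)$ is an isomorphism when $H^k(W;\mathbb Q)=H^{k+1}(W;\mathbb Q)=0$. This holds for all $k\ge1$ if $W$ is the classifying space of a finite group. It holds for $k=1$ if $W$ is a closed oriented 3-manifold with finite $H_1$. By the Leibniz rule, $\beta(\chi\smile\omega)=\beta\chi\smile\omega$ for every integral class $\omega$.

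**(F3) The linking pairing.** For $\chi\in H^1(M;\mathbb Q/\mathbb Z)$ and a torsion class $b\in H_1(M)$,
$$\operatorname{lk}([M]\frown\beta\chi,\ b)=\chi(b).$$

To match (F3) with the geometric definition, lift a simplicial cocycle for $\chi$ to a rational cochain $f$, and choose $n>0$ with $nf$ integral. The 1-cycle $\gamma$ dual to $\delta f$ represents $[M]\frown\beta\chi$. The 2-chain dual to $nf$ has boundary $n\gamma$, and its intersection number with a simplicial cycle $b$ is $nf(b)$. Dividing by $n$ gives (F3). Some orientation conventions introduce an overall sign, in which case one replaces $i$ below by $-i$.

## 3. The proof

### The spaces

Put $A=\Gamma/\Gamma'=G/G'$, a finite group, and triangulate $M$. Build $BG$ from $M$ by attaching 2-cells to kill $\ker q$, and then higher cells to kill the higher homotopy groups. Build $BA$ from $BG$ in the same way. This gives CW complexes
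$$M\subseteq BG\subseteq BA$$
with the same 1-skeleton. Since $q$ determines $\tilde q$ up to homotopy, we may take $\tilde q$ to be the first inclusion. We write $[M]$ also for the images of the fundamental class in $BG$ and $BA$.

Let $p:E\to BA$ be the universal cover. It is contractible and has deck group $A$. Let
$$X\subseteq Y\subseteq E$$
be the preimages of $M\subseteq BG\subseteq BA$. They are $A$-invariant and have the same 1-skeleton. In particular they are connected, with $\pi_1X=\Gamma'$ and $\pi_1Y=G'$. We need two observations.

**(a)** *The map $H_1(X)\to H_1(Y)$ is an isomorphism.* Indeed, it is the map $\Gamma'/\Gamma''\to G'/G''$, and $\ker q\subseteq\Gamma''$.

**(b)** $H_2(X)=0$. Indeed, $X$ is a finite cover of $M$, and $H_1(X)$ is finite by (a). Poincaré duality gives $H_2(X)\cong\operatorname{Hom}(H_1(X),\mathbb Z)=0$.

### Lifting and capping off

**Lemma.** *Every 3-cycle of $BG$ is homologous in $BA$ to a multiple of $[M]$.*

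*Proof.* We use cellular chains. Lift a 3-cycle $z$ of $BG$, cell by cell, to a chain $\tilde z\in C_3(Y)$. Its boundary projects to zero, and any two lifts of a cell differ by an element of $A$. Hence
$$\partial\tilde z=\sum_{a\in A}(a-1)c_a\qquad\text{for some }c_a\in C_2(Y).$$

Each $\partial c_a$ lies in the common 1-skeleton, so it is a 1-cycle of $X$ that bounds in $Y$. By (a), $\partial c_a=\partial m_a$ for some $m_a\in C_2(X)$. Since $E$ is contractible, $c_a-m_a=\partial t_a$ for some $t_a\in C_3(E)$. Put
$$z'=\tilde z-\sum_{a\in A}(a-1)t_a .$$
Then $p(z')=z$, and $\partial z'=\sum_a(a-1)m_a$ is a 2-cycle of $X$.

By (b), $\partial z'=\partial w$ for some $w\in C_3(X)$. The cycle $z'-w$ bounds in $E$, so $z-p(w)$ bounds in $BA$. Thus $p(w)$ is a 3-cycle of $M$ that is homologous to $z$ in $BA$. Since $[M]$ generates $H_3(M)$, the lemma follows. ∎

### Proof of the theorem

By (F1), restriction identifies $H^1(-;\mathbb Q/\mathbb Z)$ of $BA$, $BG$ and $M$: each is $\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$. By (F2), each class in $H^2(BG)$ or $H^2(M)$ is therefore $\beta\chi$ for a unique character $\chi$ of $A$. So $\tilde q^*:H^2(G)\to H^2(M)$ is an isomorphism. By Poincaré duality, so is
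$$D:H^2(G)\to H_1(M)=A,\qquad D\omega=[M]\frown\tilde q^*\omega .$$
Using (F2) again, define a homomorphism
$$i:H^4(G)\to\mathbb Q/\mathbb Z,\qquad i(x)=(\beta^{-1}x)([M]).$$

*The formula.* Write $\omega_1=\beta\chi$. Then $\omega_1\smile\omega_2=\beta(\chi\smile\omega_2)$, so by (F3),
$$i(\omega_1\smile\omega_2)=(\chi\smile\omega_2)([M])=\chi(D\omega_2)=\operatorname{lk}(D\omega_1,D\omega_2).$$

*Non-degeneracy.* If $\omega_1\ne0$, then $\chi\neq0$. Since $D$ is onto, $\chi(D\omega_2)\ne0$ for some $\omega_2$, and then $\omega_1\smile\omega_2\neq0$. The pairing is symmetric, so this suffices.

*Injectivity on $C$.* Let $x\in C$. Then $\beta^{-1}x$ is a sum of classes $\chi_1\smile\beta\chi_2$, where $\chi_1,\chi_2$ are characters of $A$. It is therefore the restriction of a class $u\in H^3(BA;\mathbb Q/\mathbb Z)$. Suppose that $i(x)=0$, that is, $u([M])=0$. By the Lemma, $u$ vanishes on every 3-cycle of $BG$. By (F1), its restriction $\beta^{-1}x$ is zero, so $x=0$.

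*Cyclicity.* The group $C$ is finite because $H^2(G)\cong A$ is finite. It embeds in $\mathbb Q/\mathbb Z$, so it is cyclic. ∎

## 4. Remarks

**A more general statement.** The Lemma does not use that $A$ is abelian. Let $q:\Gamma\to G$ be a surjection onto a finite group, and let $N$ be any normal subgroup of $\Gamma$ with $\ker q\subseteq N'$. With $A=\Gamma/N$, the proofs of (a), (b) and the Lemma go through with $N$ and $q(N)$ in place of $\Gamma'$ and $G'$. By (F2), every class in $H^4(A)$ has the form $\beta u$. The injectivity argument therefore shows that $i$ embeds the whole image of $H^4(\Gamma/N)\to H^4(G)$ in $\mathbb Q/\mathbb Z$. For example, if $G=\Gamma/\Gamma^{(n)}$ is finite, one may take $N=\Gamma^{(n-1)}$.

**Both (a) and (b) are needed.** For $M=S^3/Q_8$ and $G=A=(\mathbb Z/2)^2$, we have $X=\mathbb{RP}^3$, so (b) holds and (a) fails. The image of $H_3(G)$ is all of $H_3(A)\cong(\mathbb Z/2)^3$.

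In Cavendish's example $M=\mathbb{RP}^3\#\mathbb{RP}^3$, with the infinite group $G=\Gamma=\mathbb Z/2*\mathbb Z/2$, we have $X=S^1\times S^2$, so (a) holds and (b) fails. The image of $H_3(G)$ in $H_3(A)$ is $(\mathbb Z/2)^2$. In neither case is the image cyclic.
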